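\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{LEM}{Lemma}
\newtheorem{THM}{Theorem}
\newtheorem{COR}{Corollary}
\newtheorem{OP}{Open Problem}
\newtheorem*{KING}{Theorem}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\via}[1]{\xrightarrow{\,#1\,}}

\title{Chemical distance for the half-orthant model:\\
a short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the half-orthant model on $\Z^d$, steps in the positive coordinate
directions are always allowed, while each site independently forbids the
negative ones with probability $p$. Beaton, Holmes and Huang proved a law of
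large numbers for the chemical distance when $p$ is below the planar critical
value, and when $1-p$ is supercritical for site percolation on $\Z^d$. We give
a short proof of their theorem whose only tools are Harris' inequality and the
subadditive ergodic theorem. Both ranges follow from one observation: if the
origin can almost surely reach $(-1,\dots,-1)$ through a certain half-space,
then distances have exponential tails at every smaller value of $p$.
\end{abstract}

\section{Introduction and main results}

Fix $d\ge 2$ and let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. In the
half-orthant model each site is, independently, a \emph{half site} with
probability $p$ and a \emph{full site} with probability $1-p$. We write $\P_p$
for the law of this environment. A nearest-neighbour path has \emph{positive}
steps $+e_i$ and \emph{negative} steps $-e_i$. It is \emph{consistent} with the
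environment if each of its negative steps starts at a full site.

Let $\mathcal{C}_o$ be the set of endpoints of consistent paths from the origin
$o$. Holmes and Salisbury \cite{DREphase} showed that there is a critical value
$p_c(d)\in(0,1)$: the event $\{\mathcal{C}_o=\Z^d\}$ has probability one for
$p<p_c(d)$ and probability zero for $p>p_c(d)$. For large $p$ the cluster
$\mathcal{C}_o$ is asymptotically a cone \cite{Shape,Beek}.

Our subject is the \emph{chemical distance} $T_{u,v}$, the least length of a
consistent path from $u$ to $v$ (infinite if there is none). Put $T_v=T_{o,v}$,
and let $p_*(d)$ be the threshold for site percolation on $\Z^d$. We give a new
proof of the following result of Beaton, Holmes and Huang
\cite[Theorem 1]{BHH}.

\begin{THM}\label{thm:1}
Let $d\ge2$ and $1-p>\min\{1-p_c(2),p_*(d)\}$. There is a deterministic
function $\zeta_p:\Z^d\to\R_+$ such that, for every $v\in\Z^d$,
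\[
n^{-1}T_{nv}\longrightarrow\zeta_p(v)
\qquad\text{$\P_p$-almost surely and in $L^1$.}
\]
\end{THM}

The whole difficulty is to show that $\E_p[T_v]<\infty$, and \cite{BHH} does
this by two separate arguments. For $p<p_c(2)$, an inductive construction
bounds $T_{-e_1}$ in terms of the size of an oriented percolation cluster on
the triangular lattice. This is combined with the identification of $p_c(2)$ as
the threshold of that model \cite{DRE}, and with subcritical exponential decay
\cite{Dur84}. For $1-p>p_*(d)$, the ingredients are the Grimmett--Marstrand
theorem \cite{GM} (or, in the plane, duality and exponential decay on the
matching lattice) and an estimate from the renormalisation argument of Antal
and Pisztora \cite{AP96}. A later version \cite{BH} of the paper states the
same range of $p$ and adds a shape theorem; our comparisons are with
\cite{BHH}.

We use none of these ingredients. They are replaced by a criterion whose
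hypothesis involves no estimate on lengths. Write $x^{[i]}$ for the $i$-th
coordinate of $x$, and set
\[
\one=(1,\dots,1),\qquad h(x)=x^{[2]}-x^{[1]},\qquad H=\{x\in\Z^d:h(x)>0\}.
\]
For $S\subset\Z^d$, let $x\via{S}y$ mean that there is a consistent path from
$x$ to $y$ all of whose negative steps start in $S$. We say that the
\emph{half-space condition} holds at $q$ if
\begin{equation}\label{eq:H}
\P_q\big(o\via{H}-\one\big)=1.
\end{equation}

\begin{THM}\label{thm:tail}
Let $d\ge2$ and $0\le p<q<1$, and suppose that the half-space condition holds
at $q$. Then there is $s\in(0,1)$ such that, for all $v\in\Z^d$ and $n\in\N$,
\[
\P_p(T_v\ge n)\le \frac{s^n}{(s(1-q))^{\|v\|_1}}.
\]
In particular $\E_p[T_v]<\infty$ for every $v$.
\end{THM}

The half-space condition is easy to check in the two ranges of
Theorem~\ref{thm:1}. In the first we reflect in the diagonal of $\Z^2$, and in
the second we use the symmetries of a cube. Up to the endpoint of the parameter
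range, the condition is also necessary.

\begin{COR}\label{cor:iff}
Let $d\ge2$. If the half-space condition holds at $q$, then the conclusion of
Theorem~\ref{thm:1} holds for all $p<q$. Conversely, if that conclusion holds
for $p=q$, then the half-space condition holds at $q$.
\end{COR}

The proof of Theorem~\ref{thm:tail} adapts the stochastic comparison by which
Vanneuville \cite{Van}, building on Russo \cite{Russo}, proved exponential
decay of subcritical cluster volumes. He conditions a cluster to avoid a ghost
field, which amounts to weighting by $s^{\text{volume}}$. We weight by
$s^{\text{distance}}$, and we reveal the sites in order of increasing $h$, so
that each new site can be bypassed through an unexamined half-space. Rerouting
a path after changing one site, and using positive steps to enter and leave a
cluster of full sites, are both ideas from \cite{BHH}. Our planar lemma is
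suggested by the barriers of \cite{DRE,DREphase}. The bound \eqref{eq:sqrt} is
the usual square-root trick, applied to parts of the faces of a cube as in
\cite{GM}.

Section~\ref{sec:open} records what remains open. Section~\ref{sec:subadd}
derives Theorem~\ref{thm:1} and Corollary~\ref{cor:iff} from
Theorem~\ref{thm:tail}, which is proved in Section~\ref{sec:tail}. We do not
revisit the study of the function $\zeta_p$ in \cite[Theorem 2]{BHH}.

\section{Open problems}\label{sec:open}

The first open problem of \cite{BHH} asks for the conclusion of
Theorem~\ref{thm:1} at every $p<p_c(d)$. We do not settle this, but
Corollary~\ref{cor:iff} shows that it is equivalent to the following problem
about connectivity alone.

\begin{OP}
Show that for $d\ge3$ the half-space condition holds at every $q<p_c(d)$.
\end{OP}

The proof for $d=2$ (Lemma~\ref{lem:plane}) relies on the set $\{h=0\}$ being
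totally ordered coordinatewise, which is false in higher dimensions.

\section{Proof of Theorem \ref{thm:1}}\label{sec:subadd}

Let $\Lambda_n=[-n,n]^d\cap\Z^d$, and write $x\le y$ for the coordinatewise
order. The relation $\via{S}$ is transitive and depends only on the states of
the sites in $S$. If $x\le y$ then $x\via{S}y$ for every $S$, by taking
positive steps.

We order environments by inclusion of their sets of half sites, so that $T_v$
is increasing. \emph{Harris' inequality} (\cite{Harris}, or
\cite[Theorem 2.4]{Gri}) states that under a product measure
$\E[fg]\ge\E[f]\,\E[g]$ whenever the bounded measurable functions $f,g$ are
both increasing or both decreasing. Our other tool is the subadditive ergodic
theorem.

\begin{KING}[Kingman \cite{King}]
Let $\tau$ be an ergodic measure-preserving transformation of a probability
space, and let $(g_n)_{n\ge1}$ be non-negative integrable functions with
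$g_{m+n}\le g_m+g_n\circ\tau^m$ for all $m,n$. Then $g_n/n$ converges to a
finite constant, almost surely and in $L^1$.
\end{KING}

Theorem~\ref{thm:1} is trivial for $v=o$. For $v\ne o$ take $g_n=T_{nv}$ and
let $\tau$ be the shift of the environment by $v$, which is ergodic because the
sites are i.i.d. Subadditivity is the triangle inequality
$T_{(m+n)v}\le T_{mv}+T_{mv,(m+n)v}$. So it is enough to prove that
\begin{equation}\label{eq:finite}
\E_p[T_v]<\infty\qquad\text{for all }v\in\Z^d,
\end{equation}
both when $p<p_c(2)$ and when $1-p>p_*(d)$.

\subsection{Finite expectation for $p<p_c(2)$}

\begin{LEM}\label{lem:plane}
For $d=2$, the half-space condition holds at every $q\in(0,p_c(2))$.
\end{LEM}

\begin{proof}
Let $H'=\{x:h(x)<0\}$. Suppose that $o$ is a half site and that there is a
consistent path from $o$ to $-\one$. Stop this path at its first visit $w$ to
$\{j\one:j<0\}$. Let $k\one$ be its last visit to the diagonal before that, so
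$k\ge0$, and let $z$ be the next site of the path. Then $z\ge o$: this is clear
if $k\ge1$, and if $k=0$ it holds because $o$ is a half site.

From $z$ onwards the path avoids the diagonal until it reaches $w$. Each step
changes $h$ by $\pm1$, so the steps of this part either all start in $H$ or all
start in $H'$. Since $o\le z$ and $w\le-\one$, we conclude that
$o\via{H}-\one$ or $o\via{H'}-\one$.

These two events have the same probability $\alpha$, by reflection in the
diagonal. The sets $\{o\}$, $H$ and $H'$ are disjoint, so independence gives
\[
q(1-\alpha)^2\le\P_q(-\one\notin\mathcal{C}_o)=0.
\]
Hence $\alpha=1$.
\end{proof}

Given $p<p_c(2)$, choose $q\in(p,p_c(2))$. Lemma~\ref{lem:plane} and
Theorem~\ref{thm:tail} give \eqref{eq:finite} for $d=2$. For $d>2$, allowing
only paths in the plane spanned by $e_1$ and $e_2$ shows that
$\E_p[T_{-e_1}]<\infty$. The triangle inequality and symmetry then give
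$\E_p[T_v]\le\|v\|_1\,\E_p[T_{-e_1}]<\infty$.

\subsection{Finite expectation for $1-p>p_*(d)$}

\begin{LEM}\label{lem:perc}
For $d\ge2$, the half-space condition holds at every $q\in(0,1-p_*(d))$.
\end{LEM}

\begin{proof}
Let $m\ge1$ and $n=(d+1)m$. Let $E_i$ be the event that a nearest-neighbour
path of full sites in $\Lambda_n$ joins $\Lambda_m$ to
$F_i=\{y\in\Lambda_n:y\le-ne_i\}$. By symmetry $\delta_m=\P_q(E_i^c)$ does not
depend on $i$. The images of $F_i$ under the $2^dd!$ symmetries of $\Lambda_n$
cover its boundary. So if $\Lambda_m$ meets an infinite cluster of full sites,
then one of the corresponding images of $E_i$ occurs. Such a cluster exists
almost surely, since $1-q>p_*(d)$. By Harris' inequality,
\begin{equation}\label{eq:sqrt}
\delta_m^{\,2^dd!}\le
\P_q(\Lambda_m\text{ meets no infinite cluster of full sites})
\xrightarrow[m\to\infty]{}0.
\end{equation}

Every $y\in\Lambda_m$ satisfies $y\ge-m\one$, so $E_i$ implies
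$-m\one\via{\Lambda_n}-ne_i$. If $h(x)>2n$ then the box $x+m\one+\Lambda_n$
lies in $H$, and translating by $x+m\one$ gives
\begin{equation}\label{eq:move}
\P_q\big(x\via{H}x+m\one-ne_i\big)\ge1-\delta_m.
\end{equation}

Put $K=2d+3$ and start from $Kme_2\ge o$, where $h=Km>2n$. Make the moves in
\eqref{eq:move} for $i=1,\dots,d$ in turn. The first raises $h$ by $n$, the
second lowers it by $n$, and the others preserve it, so $h>2n$ throughout. The
total displacement is $dm\one-n\one=-m\one$. After $K+1$ such rounds we are at
$Kme_2-(K+1)m\one\le-\one$. A union bound therefore gives
\[
\P_q\big(o\via{H}-\one\big)\ge1-d(K+1)\delta_m,
\]
and we let $m\to\infty$.
\end{proof}

Given $p<1-p_*(d)$, choose $q\in(p,1-p_*(d))$. Lemma~\ref{lem:perc} and
Theorem~\ref{thm:tail} give \eqref{eq:finite}. This proves
Theorem~\ref{thm:1}. \qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
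The half-space condition at $q$ forces $q<1$, so Theorem~\ref{thm:tail} gives
\eqref{eq:finite} for all $p<q$. This proves the first assertion.

For the converse, fix an integer $K>\zeta_q(-\one)$, so that
$\P_q(T_{-m\one}>Km)\to0$. Each point $z_j=Kme_2-jm\one$ has $h(z_j)=Km$, so the
first $Km$ steps of any path from $z_j$ start in $H$. Since $o\le z_0$ and
$z_{K+1}\le-\one$,
\[
\P_q\big(o\via{H}-\one\big)\ge1-\sum_{j=0}^{K}\P_q(T_{z_j,z_{j+1}}>Km)
=1-(K+1)\,\P_q(T_{-m\one}>Km).
\]
Now let $m\to\infty$.
\end{proof}

\section{Exponential tails for the chemical distance}\label{sec:tail}

We reweight $\P_q$ so as to penalise large values of $T_v$, and show that the
new measure still has at least as many half sites as $\P_p$.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $D_x$ be the least length of a consistent path from $x$ to $x-\one$ whose
negative steps all start in $x+H$. It is an increasing function of the states
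of the sites $y$ with $h(y)>h(x)$, and depends on no others. Its law does not
depend on $x$, and by \eqref{eq:H} it is $\P_q$-almost surely finite. By
dominated convergence we can therefore choose $s\in(0,1)$ with
\[
r:=\E_q\big[s^{D_x+d}\big]\ge p/q,
\]
where $s^\infty=0$. Fix $v$ and $n$, and define a weight $W$ and a probability
measure $\mu$ by
\[
W=s^{\min\{T_v,n\}},\qquad \frac{d\mu}{d\P_q}=\frac{W}{\E_q[W]}.
\]
The weight is positive and decreasing. Both $W$ and the event $\{T_v\ge n\}$
depend only on the sites in $\Lambda_n$.

Write $W^{x,\mathrm{half}}$ and $W^{x,\mathrm{full}}$ for the values of $W$ when
the site $x$ is made half and full respectively. Then
\begin{equation}\label{eq:detour}
s^{D_x+d}\,W^{x,\mathrm{full}}\le W^{x,\mathrm{half}}\le W^{x,\mathrm{full}}.
\end{equation}
The second inequality is monotonicity. For the first, make $x$ full. We may
assume that $T_v$ and $D_x$ are finite, as otherwise there is nothing to prove.
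A shortest consistent path from $o$ to $v$ leaves $x$ at most once. If it does
so by a step $-e_i$, replace that step by the path defining $D_x$, followed by
$d-1$ positive steps from $x-\one$ to $x-e_i$. The resulting path is consistent
when $x$ is half, and it is longer by at most $D_x+d$.

List the sites of $\Lambda_n$ as $x_1,\dots,x_N$ with
$h(x_1)\le\dots\le h(x_N)$. Fix $k$, and let $A$ be an event that prescribes
the states of $x_1,\dots,x_{k-1}$. Set
\[
a=\E_q\big[W^{x_k,\mathrm{half}}\mid A\big],\qquad
b=\E_q\big[W^{x_k,\mathrm{full}}\mid A\big].
\]
By the choice of order, $D_{x_k}$ is independent of $A$. Also
$\P_q(\,\cdot\mid A)$ is a product measure, and the two factors on the left of
\eqref{eq:detour} are decreasing. Harris' inequality and \eqref{eq:detour} thus
give $rb\le a\le b$, whence
\[
\mu(x_k\text{ is a half site}\mid A)=\frac{qa}{qa+(1-q)b}\ge\frac{qa}{b}\ge qr\ge p.
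\]

Now sample the states of $x_1,\dots,x_N$ in this order under both $\mu$ and
$\P_p$, using one common uniform random variable for each site. By the last
display, every half site of the $\P_p$-sample is a half site of the
$\mu$-sample. Since $\{T_v\ge n\}$ is increasing, and $W=s^n$ on this event,
\[
\P_p(T_v\ge n)\le\mu(T_v\ge n)\le\frac{s^n}{\E_q[W]}.
\]
Finally, a fixed lattice path of length $\|v\|_1$ from $o$ to $v$ is consistent
with $\P_q$-probability at least $(1-q)^{\|v\|_1}$. Hence
$\E_q[W]\ge(s(1-q))^{\|v\|_1}$, which completes the proof.
\end{proof}

\end{document}
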